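# Complete hyperbolicity of strongly minimally convex domains by one maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinovec Drnovšek and Forstnerič proved that a strongly minimally convex boundary point of any domain in $\mathbb R^n$ is at infinite minimal distance. Hence bounded strongly minimally convex domains are complete hyperbolic. We prove this by applying the maximum principle once, to one explicit function. No localization theorem, estimate on a smaller disc, or potential estimate is needed. We also give a direct proof of their companion result that a domain with a negative minimal plurisubharmonic exhaustion is hyperbolic.

## 1. Introduction

### Definitions and statements

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a domain, and let $z=s+it$ be the coordinate on the unit disc $\mathbb D$. A *disc in $\Omega$* is a harmonic map $f:\mathbb D\to\Omega$ that is conformal, meaning $|f_s|=|f_t|$ and $f_s\cdot f_t=0$. The *minimal pseudometric* of Forstnerič and Kalaj [FK] is
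$$g_\Omega(x,v)=\inf\{1/r:\ r>0,\ f\text{ a disc in }\Omega,\ f(0)=x,\ f_s(0)=rv\}.$$
The pseudodistance $\rho_\Omega(x,y)$ is the infimum of the $g_\Omega$-lengths of piecewise smooth paths from $x$ to $y$. The domain is *hyperbolic* if $\rho_\Omega$ is a distance, and *complete hyperbolic* if this distance is complete.

An upper semicontinuous function is *minimal plurisubharmonic* (MPSH) if it is subharmonic on every affine 2-plane. For a $C^2$ function $u$ this means
$$\operatorname{Hess}u(a,a)+\operatorname{Hess}u(b,b)\ge0\quad\text{for all orthonormal }a,b.$$
If the inequality is strict, $u$ is *strongly* MPSH. The boundary $b\Omega$ is *strongly minimally convex at $p$* if $\Omega$ has a strongly MPSH defining function of class $C^2$ near $p$. A strongly minimally convex domain has this property at every boundary point.

We prove the following two statements, which form the main result announced in the abstract of [DF].

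**Theorem A** ([DF, Theorem 9.2]). *Let $\Omega\subset\mathbb R^n$ be a domain, not necessarily bounded, whose boundary is strongly minimally convex at $p$. Then $p$ is at infinite distance: for every $q\in\Omega$,*
$$\rho_\Omega(q,x)\to\infty\quad\text{as }x\to p,\ x\in\Omega.$$
*Every bounded strongly minimally convex domain is complete hyperbolic.*

**Theorem B** ([DF, Theorem 7.9(d)]). *A domain $\Omega\subset\mathbb R^n$, not necessarily bounded, with a continuous MPSH exhaustion function $u:\Omega\to[-\infty,0)$ is hyperbolic.*

### Previous proofs

The core of Theorem A is the estimate $|\nabla(u\circ f)(0)|\le C\delta$. Here $u$ is a defining function, $f$ is a disc centred near $p$, and $\delta=|u(f(0))|$. The simplest proof I know is the original one in [DF]. It follows Ivashkovich and Rosay [IR] and has four stages:

1. Prove a localization theorem, using harmonic measure, Harnack's inequality and two patched global MPSH functions. Then pass to a bounded subdomain with smoothed corners.
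2. Use peak functions to show that $|f-f(0)|\le C\sqrt\delta$ on a smaller disc.
3. Use Cauchy estimates to show that $|\Delta(u\circ f)|\le C\delta$ on a still smaller disc.
4. Subtract the logarithmic potential of $\Delta(u\circ f)$, estimate it and its gradient, and apply the Schwarz lemma to the harmonic remainder.

Gaussier and Sukhov [GS] extended the theorem to Riemannian manifolds, again following [IR]. Poirot [P] follows the same scheme for totally geodesic hypersurfaces. Fiacchi [Fi] takes the lower estimates of [DF] as input in proving Gromov hyperbolicity.

The proof of Theorem B in [DF] regularizes the exhaustion and modifies it to be strongly MPSH on a compact set. It then estimates an auxiliary Sibony-type metric using cut-off functions.

### What is new

The new contribution is the proof of Proposition 1, which replaces all four stages above. It rests on two observations.

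- We estimate the linear Taylor term of $u$ along $f$, which is exactly harmonic, instead of $u\circ f$. After exponentiation, a Gaussian weight absorbs the Taylor remainder.
- The same weight makes the test function negligible where the disc leaves a neighbourhood of $p$. Comparing two points on one radius then removes the need to localize.

The Schwarz lemma for log-subharmonic functions and the weight $e^{u/\delta}$ come from Sibony [S]; in [DF] they give the weaker bound $g_\Omega(x,v)\ge c|v|/\sqrt\delta$. Lee [L] constructs related test functions on convex domains in $\mathbb C^n$. Taylor expansion of a defining function along holomorphic discs is used, in a different way, by Edigarian [E]. Our proof of Theorem B adapts the standard construction of a function with a logarithmic pole on a hyperconvex domain; see [D], and [NP] for unbounded hyperconvex domains.

## 2. Preliminaries

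We use only textbook facts about subharmonic functions in the plane [R]. Call a continuous function $\phi\ge0$ *log-subharmonic* if $\log\phi$ is subharmonic, the constant $-\infty$ being allowed. Moduli of holomorphic functions are log-subharmonic, and the class is closed under products and maxima. If $\phi$ is log-subharmonic on a bounded open set $D$ and continuous on $\overline D$, it attains its maximum on $bD$.

For a disc $f$ and a $C^2$ function $u$, harmonicity of $f$ gives
$$\Delta(u\circ f)=\operatorname{Hess}u(f_s,f_s)+\operatorname{Hess}u(f_t,f_t).$$
By conformality, $u\circ f$ is therefore subharmonic when $u$ is MPSH. The same holds for continuous real-valued MPSH functions, since their mollifications are MPSH and converge locally uniformly.

Put $F=f-f(0)$. The Hessian of $\log|y|$ has eigenvalues $|y|^{-2}(-1,1,\dots,1)$, and any two of them have nonnegative sum. So $\log|F|$ is subharmonic off the zeros of $F$, and hence everywhere, since it equals $-\infty$ at the zeros. By conformality, $|F(z)|/|z|\to|f_s(0)|$ as $z\to0$. An isolated singularity of a subharmonic function that is bounded above is removable. Thus
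$$|F(z)|/|z|\ \text{ is log-subharmonic, with value }|f_s(0)|\text{ at }0.\tag{1}$$

When estimating $f_s(0)$, we may replace $f(z)$ by $f(rz)$ and let $r\uparrow1$. We therefore assume that all discs are defined, with values in $\Omega$, on a neighbourhood of $\overline{\mathbb D}$.

## 3. Proof of Theorem A

Let $B=\{y\in\mathbb R^n:|y|\le2\}$.

**Proposition 1.** *Suppose $0\in b\Omega$. Let $u$ be a $C^2$ function near $B$ such that $u(0)=0$, $u<0$ on $\Omega\cap B$, and $u(y)-2|y|^2$ is MPSH on $B$. Choose $M\ge1$ such that, for all $x,y\in B$,*
$$|u(y)-u(x)|\le M|y-x|,\qquad |u(y)-u(x)-du_x(y-x)|\le M|y-x|^2.\tag{2}$$
*Then for all $x\in\Omega$ sufficiently near $0$ and all $v\in\mathbb R^n$,*
$$g_\Omega(x,v)\ge\frac1{4e}\max\left\{\frac{|v|}{\sqrt{|u(x)|}},\ \frac{|du_x(v)|}{M|u(x)|}\right\}.\tag{3}$$

*Proof.* Put $\delta=-u(x)>0$. For $x\in\Omega$ sufficiently near $0$ we have $|x|<1$, $\delta<1$, and
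$$4e^{-1/\delta}<e^{-M-3}\sqrt\delta.\tag{4}$$

Let $f$ be a disc in $\Omega$ with $f(0)=x$, and put $F=f-x$. The function $du_x(F)$ is harmonic and vanishes at $0$. So there is a holomorphic function $H$ near $\overline{\mathbb D}$ with
$$\operatorname{Re}H=\frac{du_x(F)}{M\delta},\qquad H(0)=0.$$
The open set $D=\{z\in\mathbb D:|F(z)|<1\}$ contains $0$, and $f(\overline D)\subset\Omega\cap B$. On $\overline D$ define
$$\Phi=\frac1{|z|}\,\max\left\{\frac{|F|}{\sqrt\delta},\ |e^H-1|\right\}\,\exp\left(\frac{u\circ f-2|F|^2}{\delta}\right).$$
The exponent is subharmonic on $D$, because $u(y)-2|y-x|^2$ has the same Hessian as $u(y)-2|y|^2$. The function $(e^H-1)/z$ is holomorphic. Together with (1), this shows that $\Phi$ is continuous on $\overline D$ and log-subharmonic on $D$, with
$$\Phi(0)=e^{-1}\max\left\{\frac{|f_s(0)|}{\sqrt\delta},\ |H'(0)|\right\}.\tag{5}$$
So $\Phi$ attains its maximum at a point $z_0\in bD$. Either $|z_0|=1$ or $|F(z_0)|=1$.

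*An upper bound.* Put $T=|F|^2/\delta$. On $\overline D$ we have $u\circ f<0$, so (2) gives $du_x(F)\le\delta+M|F|^2$. Hence $\operatorname{Re}H\le1+T$, and
$$|e^H-1|\le e^{1+T}+1\le4e^T.$$
Also $|F|/\sqrt\delta=\sqrt T\le e^T$, and the last factor of $\Phi$ is at most $e^{-2T}$. Therefore
$$|z|\,\Phi(z)\le4e^{-|F(z)|^2/\delta}\quad\text{on }\overline D.\tag{6}$$

*The maximum lies on the unit circle.* Suppose $|F(z_0)|=1$. Since $F(0)=0$, the open segment from $0$ to $z_0$ contains a point $z_1$ with $|F(z_1)|=\delta$. Then $z_1\in D$, and (2) gives
$$u(f(z_1))-2|F(z_1)|^2\ge-\delta-M\delta-2\delta^2\ge-(M+3)\delta.$$
Using $|z_1|<|z_0|$, (4) and (6), we obtain
$$\Phi(z_1)\ge\frac{e^{-M-3}\sqrt\delta}{|z_1|}>\frac{4e^{-1/\delta}}{|z_0|}\ge\Phi(z_0),$$
a contradiction.

Thus $|z_0|=1$, and (6) gives $\Phi(0)\le\Phi(z_0)\le4$. Since $\operatorname{Re}H'(0)=du_x(f_s(0))/(M\delta)$, formula (5) yields
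$$|f_s(0)|\le4e\sqrt\delta,\qquad |du_x(f_s(0))|\le4eM\delta.$$
By the definition of $g_\Omega$, this proves (3). ∎

**The point $p$ is at infinite distance.** Let $u_0$ be a strongly MPSH local defining function at $p$. Translations and dilations take discs to discs. So we may assume that $p=0$ and that $u_0$ is such a function on a neighbourhood of $B$. For a large constant $K$, the function
$$u(y)=Ku_0(y)-|y|^2$$
satisfies the hypotheses of Proposition 1, and
$$|y|^2\le|u(y)|\le M|y|\quad\text{on }\Omega\cap B.$$

Fix $q\in\Omega$. Choose $0<\eta<\min\{1,|q|\}$ such that (3) holds at all points of $\Omega$ of norm at most $\eta$. Let $x\in\Omega$ with $|x|<\eta$. Every path in $\Omega$ from $q$ to $x$ has a final arc $\gamma$ that starts at a point $y$ with $|y|=\eta$ and stays in the closed ball of radius $\eta$. By (3), the length of $\gamma$ is at least
$$\frac1{4eM}\int_\gamma\bigl|d\log|u|\bigr|\ge\frac1{4eM}\log\frac{|u(y)|}{|u(x)|}.$$
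Hence
$$\rho_\Omega(q,x)\ge\frac1{4eM}\log\frac{\eta^2}{M|x|}\longrightarrow\infty\quad\text{as }x\to0.$$

**Completeness.** Let $\Omega$ be bounded and strongly minimally convex. By (1) and the maximum principle, every disc satisfies $|f_s(0)|\le\operatorname{diam}\Omega$. So $\rho_\Omega(x,y)\ge|x-y|/\operatorname{diam}\Omega$. Thus $\Omega$ is hyperbolic, and every $\rho_\Omega$-Cauchy sequence has a Euclidean limit in $\overline\Omega$.

Such a sequence is $\rho_\Omega$-bounded, and all boundary points are at infinite distance, so the limit lies in $\Omega$. Affine discs give $g_\Omega(x,v)\le|v|/\operatorname{dist}(x,b\Omega)$, so the sequence also converges in $\rho_\Omega$. This proves Theorem A. ∎

**Remark.** Applied to $u=Ku_0$, Proposition 1 also gives both boundary estimates of [DF, Section 9] near $p$. These are the lower bound $c|v|/\sqrt{\operatorname{dist}(x,b\Omega)}$ for all $v$, and the lower bound $c|v|/\operatorname{dist}(x,b\Omega)$ for normal $v$.

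## 4. Proof of Theorem B

Replacing $u$ by $\max\{u,-1\}$, we may assume that $u$ is real-valued. Fix $q\in\Omega$. Choose $a,r>0$ such that the ball $\{|y-q|<3r\}$ lies in $\Omega$ and $u<-2a$ on it. Choose $R>2r$ larger than the diameter of the compact set $\{u\le-a\}$. Define $A>0$ and $C$ by
$$e^{C-2aA}=r,\qquad e^{C-aA}=2R.$$

Let $f$ be a disc in $\Omega$ with $|f(0)-q|<r$. Put $F=f-f(0)$ and $W=\exp(C+A\,u\circ f)$. Then $W$ is log-subharmonic, $W<r$ where $|F|<2r$, and $W>2R$ where $|F|>R$. So the three formulas
$$\Psi=\begin{cases}|F|&\text{where }|F|<2r,\\ \max\{|F|,W\}&\text{where }r<|F|<2R,\\ W&\text{where }|F|>R\end{cases}$$
agree on the overlaps of their open domains. Since $W<e^C$ and $2R<e^C$, we have $\Psi\le e^C$.

By (1), $\Psi/|z|$ is log-subharmonic and equals $|f_s(0)|$ at $0$. The maximum principle gives $|f_s(0)|\le e^C$. Hence $g_\Omega(x,v)\ge e^{-C}|v|$ whenever $|x-q|<r$, and
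$$\rho_\Omega(q,y)\ge e^{-C}\min\{r,|y-q|\}>0\quad\text{for }y\ne q.\qquad ∎$$
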